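\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\interl}{\ll}
\DeclareMathOperator{\re}{Re}

\title[Series-parallel networks with funnels]{Flow polytopes of series-parallel networks with funnels are $h^*$-real-rooted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braun and Jal (2026) proved that the flow polytopes dual to generalized snake posets have real-rooted Ehrhart $h^*$-polynomials.
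We prove real-rootedness for every acyclic directed graph that becomes series-parallel after contracting double edges at its source and sink, and we also allow ladders among the resulting components.
This single theorem contains Wagner's theorem for series-parallel graphs, the real-rootedness theorem of Braun, Bruegge, Davis, and Hanely for extensions of bipartite graphs, and the theorem of Braun and Jal.
The same method proves the Neggers--Stanley conjecture for naturally labeled $P_4$-sparse posets.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Real-rootedness of the $h^*$-polynomials of order polytopes of generalized snake posets was conjectured by Lee, Vindas-Mel\'endez, and Wang~\cite{LVW} and proved by Braun and Jal~\cite{BJ}.
These polytopes are also flow polytopes, by the planar duality of M\'esz\'aros, Morales, and Striker~\cite{MMS}, and Braun and Jal point to real-rootedness for flow polytopes as the larger question.
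Our aim is to give a structural condition on a graph that guarantees this property.

Three families of $h^*$-real-rooted flow polytopes are closest to our work, and they were found by different methods.
Wagner~\cite{WagnerPosets,WagnerHadamard} settled the series-parallel case with a theorem on Hadamard products.
Braun, Bruegge, Davis, and Hanely~\cite{BBDH} identified the $h^*$-polynomial of the extension of a bipartite graph with a matching polynomial, to which the Heilmann--Lieb theorem~\cite{HL} applies.
Braun and Jal used non-nesting rook placements and a Tur\'an inequality for Jacobi polynomials.

We show that these are three cases of one theorem.
Call a vertex a \emph{funnel} if it has exactly two incoming edges, both from the source, or exactly two outgoing edges, both to the sink.
Theorem~\ref{thm:main} states that if contracting some funnels leaves a series-parallel graph, then the flow polytope is $h^*$-real-rooted.
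The funnels may have any degree and may join the series-parallel pieces in any pattern, so the class contains Gorenstein examples with any prescribed graph minor.
Ladders may be used as further pieces, and contracting one funnel produces an interlacing polynomial.
The theorem can also be iterated, since the edges of the series-parallel pieces that avoid the funnels may be replaced by arbitrary $h^*$-real-rooted graphs.

For order polytopes, real-rootedness is the naturally labeled case of the Neggers--Stanley conjecture, which is false in general by work of Br\"and\'en~\cite{BrandenCounter} and Stembridge~\cite{Stembridge}.
Our method extends Wagner's theorem from posets with no induced $N$ to posets in which every five elements contain at most one induced $N$.
We do not decide real-rootedness for all flow polytopes or for all graded posets of width two, and we do not settle the unimodality problem for $P$-Eulerian polynomials.
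Our class is not claimed to include the zigzag and crown posets recently treated in~\cite{Torres,CaoFu}.

The proof attaches a variable to each edge that meets a funnel, and shows that the resulting polynomial has no zeros in a product of half-planes that turn with the Ehrhart variable.
Tracking half-planes vertex by vertex is an idea of Heilmann and Lieb~\cite{HL}, developed further in~\cite{COSW,WagnerSubgraphs}.
The diamond product that we use is Wagner's, and its effect on interlacing was studied by Br\"and\'en~\cite{BrandenOperators}.
The new point is that one choice of half-plane accommodates variables at the source and at the sink simultaneously, for series-parallel graphs and for ladders alike.

Section~\ref{sec:prelim} fixes notation and collects the polynomial lemmas.
Section~\ref{sec:stability} proves the half-plane property, and Section~\ref{sec:main} deduces the main theorem.
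Section~\ref{sec:families} gives applications, and Section~\ref{sec:tools} records the tools used.

\section{Preliminaries}\label{sec:prelim}

We write $\HH=\{z\in\CC:\re z>0\}$ and $I=[-1,0]$.
The $k$th elementary symmetric polynomial is denoted by $e_k$.

\subsection{Networks, flow polytopes, and Ehrhart theory}

A \emph{network} $G$ is a finite acyclic directed graph, with parallel edges allowed, that has a unique source $\sigma$ and a unique sink $\tau\neq\sigma$.
The other vertices are \emph{inner}, and an edge between two inner vertices is an \emph{inner edge}.
A \emph{flow} $f$ assigns a non-negative integer $f_e$ to each edge, with inflow equal to outflow at every inner vertex.
Its \emph{strength} $|f|$ is the outflow at $\sigma$, and we put $f(S)=\sum_{e\in S}f_e$.

The number $K_G(m)$ of flows of strength $m$ is the Ehrhart polynomial of the \emph{flow polytope} of $G$.
This lattice polytope has dimension $d=|E(G)|-|V(G)|+1$, and its $h^*$-polynomial is defined by
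\[
\sum_{m\geq0}K_G(m)t^m=\frac{h^*(G;t)}{(1-t)^{d+1}}\,.
\]
The $h^*$-polynomial of any lattice polytope has constant term $1$ and non-negative coefficients~\cite{StanleyDecomp}.

For a poset $P$, let $K_P(m)$ be the number of order-preserving maps $P\to\{0,\ldots,m\}$.
This is the Ehrhart polynomial of the order polytope, whose $h^*$-polynomial is the $P$-Eulerian polynomial $W_P(t)$ for a natural labeling.
It depends only on the comparability graph of $P$~\cite{StanleyTwo}.

For real-rooted polynomials $f$ and $g$ with zeros $a_1\geq a_2\geq\cdots$ and $b_1\geq b_2\geq\cdots$, we write $f\interl g$ if $b_1\geq a_1\geq b_2\geq a_2\geq\cdots$.

\subsection{Series-parallel networks, ladders, and funnels}

The \emph{parallel composition} of two networks identifies their sources and identifies their sinks.
The \emph{series composition} identifies the sink of the first with the source of the second.
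A network is \emph{series-parallel} if it can be built from single edges by these operations.

For $k\geq1$, the \emph{ladder} $L_k$ consists of a directed path $\sigma,v_1,\ldots,v_k,\tau$, together with one more edge $\sigma v_i$ and one more edge $v_i\tau$ for each $i$.
The first and last edges of the path are its \emph{end edges}.

A \emph{source funnel} is an inner vertex with exactly two incoming edges, both from $\sigma$.
A \emph{sink funnel} is an inner vertex with exactly two outgoing edges, both to $\tau$.
To \emph{contract} a funnel is to delete these two edges and identify the vertex with $\sigma$ or $\tau$, respectively.
The result is a network whose flow polytope has dimension one less.

Let $U$ be a set of funnels of $G$, each designated as either a source funnel or a sink funnel.
Write $G/U$ for the network obtained by contracting all of them.
For $v\in U$, let $S_v$ be the set of edges at $v$ that are not deleted, regarded as edges of $G/U$.
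We call the edges in $\bigcup_vS_v$ \emph{marked}.
Every marked edge meets $\sigma$ or $\tau$.
A flow $f$ on $G/U$ extends over the two deleted edges at $v$ in $1+f(S_v)$ ways, so
\begin{equation}\label{eq:funnelcount}
K_G(m)=\sum_{\substack{f\text{ a flow on }G/U\\ |f|=m}}\ \prod_{v\in U}\bigl(1+f(S_v)\bigr)\,.
\end{equation}

\subsection{Real-rooted polynomial lemmas}

Throughout, the variables $t$ and $x$ are related by
\[
x=\frac{t}{1-t}\,,\qquad t=\frac{x}{1+x}\,.
\]
The condition $x\in\CC\setminus I$ corresponds to $t\notin(-\infty,0]$ and $t\neq1$.
For such $x$ we use the principal square root to define
\begin{equation}\label{eq:r}
r=r(x)=(1+x)\sqrt t\,.
\qquad\text{Then}\qquad
r^2=x(1+x),\quad \frac xr=\sqrt t\in\HH,\quad \frac{1+x}{r}=\frac1{\sqrt t}\in\HH\,.
\end{equation}

Let $\cE$ be the linear map on polynomials that sends $\binom mk$ to $x^k$.
Equivalently,
\[
\sum_{m\geq0}K(m)t^m=(1+x)\,\cE K(x)\,.
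\]
If $K$ is the Ehrhart polynomial of a $d$-dimensional lattice polytope, then
\begin{equation}\label{eq:Eh}
\cE K(x)=(1+x)^d\,h^*(t)\,.
\end{equation}
Thus $h^*$ is real-rooted exactly when $\cE K$ has no zeros outside $I$.
In this case we call $K$ \emph{admissible}.
The constant polynomial $1$ is admissible.

\begin{lemma}[Wagner,~\cite{WagnerHadamard}]\label{lem:diamond}
For polynomials $K$ and $K'$, we have $\cE(KK')=\cE K\diamond\cE K'$, where
\[
f\diamond g:=\sum_{k\geq0}\bigl(x(1+x)\bigr)^k\,\frac{f^{(k)}(x)}{k!}\,\frac{g^{(k)}(x)}{k!}\,.
\]
\end{lemma}

\begin{proof}
Work with formal power series in $a$ and $b$.
It is enough to treat $K=(1+a)^m$ and $K'=(1+b)^m$, for which $\cE K=(1-ax)^{-1}$ and $\cE K'=(1-bx)^{-1}$.
Summing a geometric series gives
\[
\cE K\diamond\cE K'=\frac1{(1-ax)(1-bx)-abx(1+x)}=\frac1{1-(a+b+ab)x}=\cE(KK')\,.\qedhere
\]
\end{proof}

The next lemma is a form of the half-plane property of the elementary symmetric polynomials~\cite{COSW}.

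\begin{lemma}\label{lem:halfplane}
Let $f$ and $g$ be non-zero complex polynomials with zeros $a_1,\ldots,a_p$ and $b_1,\ldots,b_n$.
Suppose that $f(x)\neq0$ and that, for some $\rho\neq0$, the half-plane $\rho\HH$ contains all of the numbers
\[
\frac{x(1+x)}{x-a_1},\ldots,\frac{x(1+x)}{x-a_p},\ x-b_1,\ldots,x-b_n\,.
\]
Then $(f\diamond g)(x)\neq0$.
\end{lemma}

\begin{proof}
Call these numbers $\alpha_1,\ldots,\alpha_p,\beta_1,\ldots,\beta_n$, and let $c$ be the leading coefficient of $g$.
By Taylor's formula,
\[
\bigl(x(1+x)\bigr)^k\frac{f^{(k)}(x)}{k!}=f(x)\,e_k(\alpha)
\qquad\text{and}\qquad
\frac{g^{(k)}(x)}{k!}=c\,e_{n-k}(\beta)\,.
\]
Hence $(f\diamond g)(x)=c\,f(x)\,e_n(\alpha,\beta)$.
Now $p!\,e_n(\alpha,\beta)$ is the value at $z=0$ of the $p$th derivative of $\prod_i(z+\alpha_i)\prod_j(z+\beta_j)$.
By the Gauss--Lucas theorem, every zero of this derivative lies in $-\rho\HH$, which does not contain $0$.
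\end{proof}

We also use the following classical results; see~\cite{COSW} for the first two.
\begin{enumerate}[label=(\alph*)]
\item \emph{Hurwitz's theorem.} A locally uniform limit of nowhere-zero holomorphic functions on a connected open subset of $\CC^n$ is either nowhere zero or identically zero.
\item \emph{The Grace--Walsh--Szeg\H{o} theorem.} If $\Gamma$ is a symmetric multi-affine polynomial in $n$ variables and $\Gamma(\lambda,\ldots,\lambda)\neq0$ for all $\lambda\in\HH$, then $\Gamma$ has no zeros in $\HH^n$.
\item \emph{Narayana polynomials.} Let $C_j$ be the $j$th Catalan number. Then
\begin{equation}\label{eq:narayana}
\sum_jC_j\binom n{2j}t^j(1+t)^{n-2j}
\end{equation}
is a Narayana polynomial~\cite{Coker}, and all of its zeros are real and negative~\cite{Brenti}.
\end{enumerate}

\section{Stability for series-parallel networks and ladders}\label{sec:stability}

Let $G$ be a network with a set $M$ of marked edges, and give each unmarked edge $e$ an admissible \emph{weight} $w_e$.
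Weights equal $1$ unless stated otherwise.
With a variable $y_e$ for each $e\in M$, define $E_G(x;y)$ by
\begin{equation}\label{eq:EG}
(1+x)\,E_G(x;y)=\sum_{f\text{ a flow}}t^{|f|}\prod_{e\notin M}w_e(f_e)\prod_{e\in M}(f_e+y_e)\,.
\end{equation}
For the networks treated below, our formulas show that $E_G$ is a \emph{marked polynomial}.
By this we mean a real polynomial $E(x;y)$ that is multi-affine in $y$ and satisfies $E(0;y)=\prod_{e\in M}y_e$.

A single marked edge has $E=x+y_e$, and a single unmarked edge has $E=\cE w_e$.
Generating functions multiply under parallel composition, while their coefficients multiply under series composition.
By Lemma~\ref{lem:diamond}, these two operations therefore correspond to
\begin{equation}\label{eq:compositions}
(E,E')\longmapsto(1+x)EE'
\qquad\text{and}\qquad
(E,E')\longmapsto E\diamond E'\,,
\end{equation}
where $\diamond$ acts in the variable $x$.

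We call a marked polynomial $E$
\begin{itemize}
\item \emph{stable} if $E(x;y)\neq0$ whenever $x\notin I$ and $x+y_e\in r(x)\HH$ for every $e\in M$;
\item \emph{strongly stable} if $E(x;y)\neq0$ whenever some half-plane $\rho\HH$, with $\rho\neq0$, contains $x$, $1+x$, and every $x+y_e$.
\end{itemize}
If $\rho\HH$ contains $x$ and $1+x$, then $x\notin I$.
By~\eqref{eq:r}, strong stability implies stability.
When $M$ is empty, both conditions say that $E$ has no zeros outside $I$.

\begin{lemma}\label{lem:closure}
Let $E$ and $E'$ be marked polynomials with disjoint sets of marks.
\begin{enumerate}[label=(\roman*)]
\item If both are stable, then so is $(1+x)EE'$. The same holds for strong stability.
\item If $E$ is stable and has no marks, and $E'$ is strongly stable, then $E\diamond E'$ is strongly stable.
\item If both are strongly stable, then $E\diamond E'$ is stable.
\end{enumerate}
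\end{lemma}

\begin{proof}
Part (i) is immediate.
For the other parts, suppose that $F$ is strongly stable and that $\rho\HH$ contains $x$, $1+x$, and every $x+y_e$.
We claim that
\begin{equation}\label{eq:zeros}
x-b\in\rho\HH\qquad\text{for every zero $b$ of the polynomial }F(\,\cdot\,;y)\,.
\end{equation}
Otherwise $b-x$ lies in the closure of $\rho\HH$.
Then $\rho\HH$ contains $b$, $1+b$, and every $b+y_e$, so $F(b;y)\neq0$, a contradiction.

For (ii), fix $x$, $y$, and $\rho$ as above.
Each zero of $E$ has the form $-\theta$ with $0\leq\theta\leq1$.
Since inversion exchanges the convex sets $\rho\HH$ and $\rho^{-1}\HH$, we have
\[
\frac{x(1+x)}{x+\theta}=\left(\frac{\theta}{x}+\frac{1-\theta}{1+x}\right)^{-1}\in\rho\HH\,.
\]
Together with~\eqref{eq:zeros} for $E'$, this verifies the hypotheses of Lemma~\ref{lem:halfplane}.

For (iii), let $x\notin I$, let every $x+y_e$ lie in $r\HH$, and take $\rho=r$.
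By~\eqref{eq:zeros}, we have $x-a\in r\HH$ for every zero $a$ of $E(\,\cdot\,;y)$, and likewise for $E'$.
It follows that
\[
\frac{x(1+x)}{x-a}=r\cdot\frac{r}{x-a}\in r\HH\,,
\]
and Lemma~\ref{lem:halfplane} applies again.
\end{proof}

\begin{proposition}\label{prop:sp}
Let $G$ be a series-parallel network with admissible weights on its unmarked edges.
If every marked edge meets $\sigma$ or $\tau$, then $E_G$ is stable.
If all marked edges leave $\sigma$, or all marked edges enter $\tau$, then $E_G$ is strongly stable.
\end{proposition}

\begin{proof}
We prove both statements by induction on the number of edges, using~\eqref{eq:compositions}.
A single edge, marked or not, is strongly stable.
Parallel compositions are handled by Lemma~\ref{lem:closure}(i).

Suppose that $G$ is the series composition of $G_1$ and $G_2$.
The marked edges of $G_1$ leave its source, and the marked edges of $G_2$ enter its sink.
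By induction, $E_{G_1}$ and $E_{G_2}$ are strongly stable, so $E_G$ is stable by Lemma~\ref{lem:closure}(iii).
Under the stronger hypothesis, one of $G_1$ and $G_2$ has no marked edges.
Since $\diamond$ is commutative, Lemma~\ref{lem:closure}(ii) then applies.
\end{proof}

Ladders with at least two inner vertices are not series-parallel.
For them we compute the marked polynomial explicitly.
Put
\[
\Gamma_n(\lambda_1,\ldots,\lambda_n):=\sum_jC_j\,e_{n-2j}(\lambda_1,\ldots,\lambda_n)\,.
\]

\begin{proposition}\label{prop:ladder}
Mark the two end edges of $L_k$, with variables $y$ and $y'$.
For $x\notin I$,
\begin{equation}\label{eq:ladder}
E_{L_k}(x;y,y')=(1+x)^k\,r^{k+2}\;\Gamma_{k+2}\!\left(\frac{x+y}{r},\frac{1+2x}{r},\ldots,\frac{1+2x}{r},\frac{x+y'}{r}\right).
\end{equation}
Moreover, $E_{L_k}$ is stable.
\end{proposition}

\begin{proof}
After expansion, only even non-negative powers of $r$ occur on the right-hand side of~\eqref{eq:ladder}, so it is a polynomial in $x$, $y$, and $y'$.
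It therefore suffices to check~\eqref{eq:EG} for $0<t<1$ and real $y,y'$.
Put $q=\sqrt t$ and $u=1+x=1/(1-t)$, so that $r=uq$.

Let $j_0,\ldots,j_k$ be the values of a flow on the path, and let $a_i$ and $b_i$ be its values on the extra edges $\sigma v_i$ and $v_i\tau$.
The conservation equations are $j_{i-1}+a_i=j_i+b_i$.
Counting the strength at both terminals gives
\[
t^{|f|}=q^{\,j_0+j_k+\sum_i(a_i+b_i)}\,.
\]

We work in the Hardy space of the unit disk, which has orthonormal basis $1,z,z^2,\ldots$.
Let $g=1/(1-qz)$, and let $B$ be the operator of multiplication by $g$.
Then
\[
\langle B^*Bz^j,z^{j'}\rangle=\sum_{j+a=j'+b}q^{a+b}\,.
\]
Thus the right-hand side of~\eqref{eq:EG} equals $\langle(B^*B)^k\psi_y,\psi_{y'}\rangle$, where
\[
\psi_y=\sum_{j\geq0}(j+y)q^jz^j=(g-1+y)\,g\,.
\]

Let $S$ be multiplication by $(z-q)/(1-qz)$.
This function has modulus one on the unit circle, so $S^*S=1$.
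It vanishes at $q$, and $\langle h,g\rangle=h(q)$ for all $h$, so $S^*g=0$.
The vectors $g,Sg,S^2g,\ldots$ are therefore orthogonal, each with squared norm $u$.
For $A=S+S^*$, it follows that $\langle A^ng,g\rangle$ is $u$ times the number of Dyck paths with $n$ steps.
Consequently, for real $\lambda_i$,
\begin{equation}\label{eq:moments}
\bigl\langle(\lambda_1+A)\cdots(\lambda_n+A)g,\,g\bigr\rangle=u\,\Gamma_n(\lambda_1,\ldots,\lambda_n)\,.
\end{equation}

The identity $1+q(z-q)/(1-qz)=(1-t)g$ shows that $B=u(1+qS)$.
Hence
\[
B^*B=u^2(1+t+qA)=ur\left(\frac{1+2x}{r}+A\right),
\qquad
\psi_y=(x+y+rS)g=r\left(\frac{x+y}{r}+A\right)g\,.
\]
Substituting these expressions and applying~\eqref{eq:moments} proves~\eqref{eq:ladder}.

It remains to prove stability.
Every $\lambda\in\HH$ can be written as $\zeta+\zeta^{-1}$ with $\zeta\in\HH$.
Then $\zeta^n\,\Gamma_n(\lambda,\ldots,\lambda)$ is the value of~\eqref{eq:narayana} at $t=\zeta^2\notin(-\infty,0]$, so it is not zero.
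By the Grace--Walsh--Szeg\H{o} theorem, $\Gamma_n$ has no zeros in $\HH^n$.
Since $(1+2x)/r\in\HH$ by~\eqref{eq:r}, stability follows from~\eqref{eq:ladder}.
\end{proof}

\section{$h^*$-real-rootedness}\label{sec:main}

We now show that restoring a funnel preserves stability.
Let $E$ be a marked polynomial with set of marks $M$, and let $S\subseteq M$ have $k\geq1$ elements.
Set $y_e=z$ for every $e\in S$, and write the result as $c_0z^k+c_1z^{k-1}+\cdots+c_k$.
Define
\[
\partial_SE:=c_0\qquad\text{and}\qquad\Phi_SE:=c_0+c_1\,.
\]
Both are marked polynomials with set of marks $M\setminus S$.
In the sum~\eqref{eq:EG}, the operator $\partial_S$ removes the factor $\prod_{e\in S}(f_e+y_e)$, while $\Phi_S$ replaces it by $1+f(S)$.

\begin{lemma}\label{lem:funnel}
If $E$ is stable, then $\partial_SE$ and $\Phi_SE$ are stable.
Furthermore,
\begin{equation}\label{eq:ratio}
\frac{\Phi_SE}{\partial_SE}\in r\HH
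\end{equation}
whenever $x\notin I$ and $x+y_e\in r\HH$ for every $e\in M\setminus S$.
\end{lemma}

\begin{proof}
Let $D$ be the set of points $(x,(y_e)_{e\in M\setminus S})$ described in the statement.
It is open and connected, being biholomorphic to $(\CC\setminus I)\times\HH^{M\setminus S}$.
For a positive integer $N$, substitute $y_e=Nr-x$ for every $e\in S$ in $E$, and divide by $(Nr)^k$.
The resulting holomorphic function has no zeros on $D$, and it converges locally uniformly to $c_0$ as $N\to\infty$.
The polynomial $c_0$ is not identically zero, since its value at $x=0$ is $\prod_{e\in M\setminus S}y_e$.
By Hurwitz's theorem, $c_0$ has no zeros on $D$.
Thus $\partial_SE$ is stable.

Fix a point of $D$, and let $z_1,\ldots,z_k$ be the zeros of $c_0z^k+\cdots+c_k$.
Stability of $E$ gives $\re\bigl((x+z_j)/r\bigr)\leq0$ for each $j$.
Since $c_1=-c_0\sum_jz_j$, we have
\[
\frac{c_0+c_1}{c_0\,r}=\frac{1+x}{r}+(k-1)\,\frac xr-\sum_{j=1}^k\frac{x+z_j}{r}\,.
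\]
By~\eqref{eq:r}, the right-hand side has positive real part.
This proves~\eqref{eq:ratio}, and in particular $\Phi_SE$ is stable.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a network and let $U$ be a set of funnels of $G$.
Suppose that $G/U$ is a parallel composition of series-parallel networks and ladders, and that every marked edge in one of these ladders is an end edge.
Then the following hold.
\begin{enumerate}[label=(\roman*)]
\item The polynomial $h^*(G;t)$ is real-rooted.
\item If $G'$ is obtained from $G$ by contracting one funnel $v\in U$, then $h^*(G';t)\interl h^*(G;t)$.
\end{enumerate}
Both conclusions remain true if any unmarked edges of the series-parallel networks are replaced by arbitrary networks with real-rooted $h^*$-polynomials.
\end{theorem}

\begin{proof}
Replacing an edge $e$ by a network $H$ amounts to giving $e$ the weight $K_H$.
We can therefore prove all of the statements at once by allowing admissible weights on the unmarked edges of the series-parallel networks.
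Equation~\eqref{eq:funnelcount} continues to hold with these weights included.

An edge of $G/U$ that belongs to two of the sets $S_v$ runs from $\sigma$ to $\tau$.
Subdivide each such edge, and assign one half to each of the two sets.
This changes neither the sum~\eqref{eq:funnelcount} nor the hypotheses on the marked network $G/U$.
We may thus assume that the sets $S_v$ are disjoint.

Each series-parallel component has a stable marked polynomial by Proposition~\ref{prop:sp}.
Each ladder has one by Proposition~\ref{prop:ladder}, where we use Lemma~\ref{lem:funnel} to remove the variable of any end edge that is not marked.
By Lemma~\ref{lem:closure}(i), $E_{G/U}$ is stable.
Equation~\eqref{eq:funnelcount} says that
\[
\cE K_G=\Bigl(\prod_{v\in U}\Phi_{S_v}\Bigr)E_{G/U}\,.
\]
By Lemma~\ref{lem:funnel}, this polynomial is stable.
As it has no marks, it has no zeros outside $I$, and (i) follows from~\eqref{eq:Eh}.

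For (ii), let $E$ be the result of applying to $E_{G/U}$ all of these operators except $\Phi_{S_v}$.
Then $E$ is stable, $\cE K_G=\Phi_{S_v}E$, and $\cE K_{G'}=\partial_{S_v}E$.
In particular, $h^*(G';t)$ is real-rooted.
Put $R(t)=h^*(G;t)/h^*(G';t)$.
The dimensions of the two flow polytopes differ by one, so~\eqref{eq:Eh} and~\eqref{eq:ratio} give
\[
\re\frac{R(t)}{\sqrt t}>0\qquad\text{for all non-real }t\,.
\]

Let $t_0<0$ be a zero or a pole of $R$, with $R(t)\sim c(t-t_0)^j$ and $c\in\RR\setminus\{0\}$.
Approach $t_0$ along the ray $t_0+\varepsilon e^{i\theta}$, where $0<\theta<\pi$.
Since $\sqrt t\to i\sqrt{|t_0|}$, we obtain $c\sin(j\theta)\geq0$ for every such $\theta$.
Hence $j=\pm1$ and $cj>0$.
As $t$ increases along the real axis, $R$ therefore changes from negative to positive at each zero, and from positive to negative at each pole.
The zeros and poles must alternate, and the largest of them is a zero because $R(0)=1$.
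Restoring the common zeros of the two $h^*$-polynomials preserves weak interlacing, which proves (ii).
\end{proof}

\section{Families of networks and posets}\label{sec:families}

\subsection{Networks}

Taking $U=\emptyset$ in Theorem~\ref{thm:main} recovers the series-parallel case.
The next corollary goes in the opposite direction, placing no restriction on the pattern formed by the funnels.

\begin{corollary}\label{cor:cover}
Suppose that every inner edge of $G$ starts at a source funnel or ends at a sink funnel.
Then $h^*(G;t)$ is real-rooted.
\end{corollary}

\begin{proof}
Let $U$ be the set of funnels that meet an inner edge.
No such vertex is both a source funnel and a sink funnel.
The network $G/U$ has no inner edges, so it is series-parallel.
\end{proof}

The extensions of bipartite graphs in~\cite{BBDH} have a funnel at every inner vertex.
In Corollary~\ref{cor:cover}, the vertices that are not funnels may have any numbers of edges from the source and to the sink.

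\begin{example}
Let $H$ be a graph with minimum degree at least two.
Take one inner vertex for each vertex $v$ of $H$, with $\deg(v)$ edges from $\sigma$.
Take one more for each edge $vw$ of $H$, with an incoming edge from each of $v$ and $w$, and with two edges to $\tau$.
The resulting flow polytope is $h^*$-real-rooted by Corollary~\ref{cor:cover}.
In-degree equals out-degree at every inner vertex, so the polytope is Gorenstein~\cite{vB}.
The network contains a subdivision of $H$.
If $H$ is not planar, then the polytope is not unimodularly equivalent to an order polytope, by the criterion of Higashitani and Ohsugi~\cite{HO}.
\end{example}

Call an inner vertex a \emph{through vertex} if it has exactly four edges: one from $\sigma$, one to $\tau$, one incoming inner edge, and one outgoing inner edge.

\begin{corollary}\label{cor:through}
If every inner vertex of $G$ is a funnel or a through vertex, then $h^*(G;t)$ is real-rooted.
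\end{corollary}

\begin{proof}
Again let $U$ be the set of funnels that meet an inner edge.
The through vertices form disjoint directed paths.
Each maximal such path is entered from a source funnel and left toward a sink funnel.
In $G/U$ it becomes a ladder whose marked edges are its two end edges.
The rest of $G/U$ consists of edges $\sigma\tau$ and of inner vertices adjacent only to $\sigma$ and $\tau$, and these form series-parallel components.
\end{proof}

\begin{example}
Suppose that every inner vertex has in-degree two and out-degree two, and meets at most two inner edges.
The inner edges then form paths and cycles, with any acyclic orientation.
Every inner vertex is a funnel or a through vertex, so Corollary~\ref{cor:through} applies.

After a minimum and a maximum are adjoined, the Hasse diagram of a generalized snake poset is a strip of squares.
By~\cite{MMS}, its order polytope is unimodularly equivalent to the flow polytope of the dual network, which is the case of a single path.
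Contracting the funnel at the end of the path gives the network of the word with its last letter deleted, in parallel with one edge.
That edge does not affect the $h^*$-polynomial.
Thus Theorem~\ref{thm:main} recovers both the real-rootedness and the interlacing in~\cite[Theorem~4.1]{BJ}.
\end{example}

\subsection{Posets}

Let $Z_1,\ldots,Z_k$ be posets, possibly empty, and form the ordinal sum
\[
Z_1\oplus\{c_1\}\oplus Z_2\oplus\cdots\oplus\{c_{k-1}\}\oplus Z_k\,.
\]
Let $J_1,\ldots,J_\ell$ be non-empty intervals of $\{1,\ldots,k\}$.
For each $J_i=[a,b]$, adjoin an element $p_i$ with $c_{a-1}<p_i<c_b$, omitting any relation that involves $c_0$ or $c_k$.
Let $P$ be the poset generated by all of these relations.

\begin{proposition}\label{prop:posets}
Suppose that each $W_{Z_j}(t)$ is real-rooted and that each $j$ lies in at most two of the intervals $J_i$.
Then $W_P(t)$ is real-rooted.
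\end{proposition}

\begin{proof}
Consider an order-preserving map $P\to\{0,\ldots,m\}$, and assign the values $0$ and $m$ to $c_0$ and $c_k$.
Let $g_j$ be the difference between its values at $c_j$ and $c_{j-1}$.
Summing over the remaining values gives
\[
K_P(m)=\sum_{g_1+\cdots+g_k=m}\ \prod_{j=1}^kK_{Z_j}(g_j)\prod_{i=1}^\ell\Bigl(1+\sum_{j\in J_i}g_j\Bigr).
\]
Let $G$ be the parallel composition of $k$ paths with three edges each.
Mark the outer edges of every path, and give the middle edge of the $j$th path the weight $K_{Z_j}$.
By Proposition~\ref{prop:sp}, $E_G$ is stable.

By hypothesis, we can choose disjoint sets $S_1,\ldots,S_\ell$ of marked edges such that $S_i$ consists of one edge from the $j$th path for each $j\in J_i$.
Apply every $\Phi_{S_i}$ to $E_G$, and remove the unused marks with $\partial$.
The result is $\cE K_P$, which is therefore stable by Lemma~\ref{lem:funnel}.
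\end{proof}

A graph is \emph{$P_4$-sparse} if every five vertices contain at most one induced path on four vertices.
We call a poset $P_4$-sparse if its comparability graph is.
Equivalently, every five elements contain at most one induced copy of the poset $N$.
This hereditary class properly contains the series-parallel posets.

A \emph{spider} is a graph whose vertices are partitioned into a clique $\{b_1,\ldots,b_s\}$, an independent set $\{a_1,\ldots,a_s\}$, and a possibly empty set $Z$, where $s\geq2$.
Every vertex of $Z$ is adjacent to all of the $b_i$ and to none of the $a_i$.
Either $a_i$ is adjacent to $b_j$ exactly when $i=j$, or exactly when $i\neq j$.
Jamison and Olariu~\cite{JO} proved that a $P_4$-sparse graph with at least two vertices is disconnected, has disconnected complement, or is a spider.

\begin{corollary}\label{cor:sparse}
The $P$-Eulerian polynomial of every naturally labeled $P_4$-sparse poset is real-rooted.
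\end{corollary}

\begin{proof}
We use induction on $|P|$, the cases $|P|\leq1$ being clear.
If the comparability graph is disconnected, then $P$ is a disjoint union and $K_P$ is a product, so Lemmas~\ref{lem:diamond} and~\ref{lem:closure}(ii) apply.
If its complement is disconnected, then $P$ is an ordinal sum, and $W_P$ is the product of the polynomials of the summands.

Otherwise the comparability graph is a spider.
Suppose that $s\geq3$, and index the clique so that $b_1<b_2<b_3$.
In the first type of spider, $a_2$ is comparable to $b_2$ but to neither $b_1$ nor $b_3$, which is impossible.
In the second type, $a_1$ is comparable to $b_2$ but not to $b_1$, so $a_1<b_2$.
Similarly $b_2<a_3$, and hence $a_1<a_3$, which is again impossible.

Thus $s=2$, and the two types of spider coincide up to relabeling.
The poset $P$ has the same comparability graph as the poset of Proposition~\ref{prop:posets} with $(Z_1,Z_2,Z_3)=(\emptyset,Z,\emptyset)$, $J_1=[1,2]$, and $J_2=[2,3]$.
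Since $W_Z$ is real-rooted by induction, so is $W_P$.
\end{proof}

\section{Tool and computational resource disclosure}\label{sec:tools}

This article was written by a large language model.
None of the proofs depends on a computer calculation.

\end{document}
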